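\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Question}{Question}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\mathrm{id}}

\title{On $k$-Uniform Hypergraph Properties with Sensitivity $O(n^{k/3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small the sensitivity of a nontrivial $k$-uniform hypergraph
property on $n$ vertices can be. Li and Sun constructed properties with
sensitivity $O(n^{\lceil k/3\rceil})$, and $O(n^{\lceil k/3\rceil-1/2})$ when
$k\equiv1\pmod 3$. They conjectured that $O(n^{k/3})$ can be achieved for all
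$k\geq3$, but this was known only for multiples of $3$. We prove the conjecture
for every $k\geq9$, with no logarithmic loss. For $k=5,7,8$ we lower the known
exponents from $2$, $5/2$, $3$ to $11/6$, $12/5$, $11/4$. The upper bound thus
improves by a polynomial factor for every $k\geq5$ not divisible by $3$.
\end{abstract}

\section{Introduction}
A Boolean function with many symmetries cannot single out any of its variables,
and for this reason one expects it to be hard in the decision tree model. The
classical example is the theorem of Rivest and Vuillemin~\cite{RV} that every
nontrivial monotone graph property needs $\Omega(n^2)$ queries. It was extended
to $3$-uniform hypergraphs by Kulkarni, Qiao and Sun~\cite{KQS}, and to every
fixed uniformity by Black~\cite{Black}.

The effect of symmetry on sensitivity is less well understood.
Tur\'an~\cite{Turan} showed that nontrivial graph properties have sensitivity
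$\Omega(n)$, which is the square root of the number $N$ of variables, and asked
whether $\Omega(\sqrt N)$ holds for all transitive functions.
Chakraborty~\cite{Chak} gave a cyclically invariant counterexample with
sensitivity $\Theta(N^{1/3})$. He also proved that no minterm-transitive function
does better. To our knowledge, no transitive function with a smaller exponent has
been found since.

For $k$-uniform hypergraph properties we have $N=\binom nk$. Biderman, Cuddy, Li
and Song~\cite{BCLS} gave examples with sensitivity $\Theta(\sqrt N)$, which Babai
conjectured to be optimal. Li and Sun~\cite{LS} refuted this for all $k\geq3$
other than $4$, $k=4$ included as well by a second construction: their properties
have sensitivity $O(n^{\lceil k/3\rceil})$ in general, and
$O(n^{\lceil k/3\rceil-1/2})$ for $k\equiv1\pmod3$. These bounds match
Chakraborty's $N^{1/3}$ when $3$ divides $k$, and exceed it by a factor $n^{1/6}$
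or $n^{1/3}$ otherwise. Li and Sun conjectured that $O(n^{k/3})$ is attainable for
every $k\geq3$ \cite[Conjecture~2 of the arXiv version]{LS}. We know of no later
improvement of their bounds.\\

\noindent\textbf{Our Results.} We prove this conjecture for all but four values
of $k$.

\begin{theorem}\label{thm:main}
For every fixed $k\geq9$ and all sufficiently large $n$, there is a nontrivial
$k$-uniform hypergraph property $f$ on $n$ vertices with $s(f)=O(n^{k/3})$.
\end{theorem}

Multiples of $3$ are covered by~\cite{LS}, so the new cases are all $k\geq10$
with $3\nmid k$. The values left over are $k=4,5,7,8$. For three of them we
improve the exponent, without reaching $k/3$.

\begin{theorem}\label{thm:small}
For $k=5,7,8$ and all sufficiently large $n$, there is a nontrivial $k$-uniform
hypergraph property on $n$ vertices with sensitivity $O(n^{11/6})$,
$O(n^{12/5})$, $O(n^{11/4})$, respectively.
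\end{theorem}

Table~\ref{table} compares the exponents.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$k$ & $4$ & $5$ & $7$ & $8$ & $10,13,16,\dots$ & $11,14,17,\dots$\\ \hline
Li and Sun & $3/2$ & $2$ & $5/2$ & $3$ & $k/3+1/6$ & $k/3+1/3$\\
This paper & -- & $11/6$ & $12/5$ & $11/4$ & $k/3$ & $k/3$\\ \hline
\end{tabular}
\caption{Exponents of $n$ in the upper bounds when $3\nmid k$.}\label{table}
\end{table}

The properties in~\cite{LS} ask for a copy of one partial assignment. The
property in Theorem~\ref{thm:main} also forbids certain patterns, and those
patterns forbid smaller ones in turn. A forbidden pattern may be cut down to a
block of vertices of any size, and this is where fractional powers of $n$ come
from.\\

\noindent\textbf{Related Work.} Huang~\cite{Huang} proved the sensitivity
conjecture, in the form $bs(f)\leq s(f)^4$, where $bs$ denotes block sensitivity.
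Together with Sun's bound $bs(f)=\Omega(N^{1/3})$~\cite{Sun}, this gives
$s(f)=N^{\Omega(1)}$ for every nonconstant transitive function. The known
exponents are below $1/3$; see~\cite{CKP} for an overview. In the other direction,
a recent preprint of OpenAI~\cite{OAI}, which builds on a construction of
Meiburg~\cite{Meiburg}, gives functions with $bs(f)\geq s(f)^{\alpha}$ for a fixed
$\alpha>2$. Those functions are not hypergraph properties.

Several of our ingredients have precedents. Bounding the $0$-sensitivity by
counting nearby copies of a pattern with a common core is the method
of~\cite{Chak,LS}, and our stamps are a variant of the minterm in~\cite{LS}.
Clauses made of \emph{targets} and \emph{gates} appear in~\cite{Meiburg,OAI}, and
Hamming balls of nested radii appear in~\cite{OAI}. Patterns that exclude each
other pairwise inside a block resemble the sink function of~\cite{CMS}. Taking the
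first element of a set in a shared random order is min-wise hashing~\cite{BCFM}.
The pigeonhole argument behind Theorem~\ref{thm:small} follows a construction of
non-packing hypergraphs by Konarski, Wo\'zniak and \.Zak~\cite{KWZ}. Our proofs
use no outside result, except~\cite{LS} when $3$ divides $k$.\\

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:tools} builds the gadgets shared by our constructions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:small} in Section~\ref{sec:small}. Section~\ref{sec:conclusion}
lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Throughout, $k$ is fixed, $n$ is sufficiently large, and implied constants depend
only on $k$. Let $V=[n]$. An \emph{input} $x$ assigns a bit $x(E)$ to every
$k$-subset $E$ of $V$. A permutation $\pi\in S_n$ acts on inputs by
$(\pi x)(\pi(E))=x(E)$, and likewise on partial assignments and on sets of inputs.
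A subscript denotes an image. For example, $w_\pi=\pi(w)$ for a vertex $w$,
$A_\pi=\pi(A)$ for a vertex set $A$, and $q_\pi=\pi q$ for a partial assignment
$q$.

\begin{definition}
A Boolean function $f$ of the inputs is a \emph{$k$-uniform hypergraph property}
if $f(\pi x)=f(x)$ for all $x$ and $\pi$. It is \emph{nontrivial} if it is not
constant.
\end{definition}

\begin{definition}
Let $s(f,x)$ be the number of bits of $x$ whose flip changes $f$. For
$b\in\{0,1\}$, let $s_b(f)$ be the maximum of $s(f,x)$ over $x\in f^{-1}(b)$, or
$0$ if there is no such $x$. The \emph{sensitivity} of $f$ is
$s(f)=\max\{s_0(f),s_1(f)\}$. For a set $X$ of inputs, $s_b(X)$ refers to the
indicator function of $X$.
\end{definition}

Passing to the complement of $X$ exchanges $s_0(X)$ and $s_1(X)$.

\begin{definition}
For partial assignments $q$ and $q'$, let $|q|$ be the number of bits fixed by
$q$, and let $\dist(q,q')$ be the number of bits that they fix to different
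values. Put $\Ball_\rho(q)=\{x:\dist(x,q)\leq\rho\}$. An input \emph{touches} a
set $X$ if it is within Hamming distance $1$ of a member of $X$.
\end{definition}

Every input $x$ satisfies $\dist(q,q')\leq\dist(x,q)+\dist(x,q')$. In the next
lemma the sets may depend on overlapping variables.

\begin{lemma}\label{lem:basic}
Let $(X_i)$ be a finite family of sets of inputs.
\begin{enumerate}
\item[(a)] $s_1(\bigcap_iX_i)\leq\sum_is_1(X_i)$ and
$s_0(\bigcap_iX_i)\leq\max_is_0(X_i)$.
\item[(b)] $s_1(\bigcup_iX_i)\leq\max_is_1(X_i)$. If every input touches $X_i$
for at most $m$ indices $i$, then $s_0(\bigcup_iX_i)\leq m\max_is_0(X_i)$.
\item[(c)] $s_1(\Ball_\rho(q))\leq|q|$ and $s_0(\Ball_\rho(q))\leq\rho+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A flip that leaves the intersection leaves some $X_i$. An input outside the
intersection is outside some $X_i$, and every flip that enters the intersection
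enters this $X_i$. This proves (a), and the first half of (b) follows by taking
complements. A flip of $x$ that enters the union enters a set touched by $x$,
which gives the second half. For (c), only bits fixed by $q$ matter, and a flip
that enters the ball corrects one of exactly $\rho+1$ disagreements.
\end{proof}

\section{Tags, Stamps and Gates}\label{sec:tools}
Fix an integer $j\geq1$ with $2j<k-2$, and let $h=30k$. Choose disjoint sets
$H,L\subseteq V$ of size $h$ and one further vertex $v$. Put
$\Lambda=H\cup L\cup\{v\}$.

\paragraph{Tags.} A tag records a labelling of all the vertices on edges that lie
almost entirely in $H$. Let $m=\lceil\log_2n\rceil$, and take a path
$w_1w_2\cdots w_m$ on distinct vertices of $V\setminus H$. Choose pairwise
disjoint subsets $C_i$, $C_i'$, $\{c_i\}$ of $H$ for $i\in[15]$, with
$|C_i|=|C_i'|=k-2$. The \emph{tag} $\theta$ is the following partial assignment,
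where $i$ ranges over $[15]$.
\begin{itemize}
\item Every $k$-subset of $H$ has value $1$.
\item For $z\notin H$, the set $C_i\cup\{c_i,z\}$ has value $1$ if $z=w_1$, and
$0$ otherwise.
\item For $\ell\in[m]$ and $z\notin H\cup\{w_\ell\}$, the set
$C_i\cup\{w_\ell,z\}$ has value $1$ if $z$ is adjacent to $w_\ell$ on the path,
and $0$ otherwise.
\item For $\ell\in[m]$ and $z\notin H\cup\{w_1,\dots,w_m\}$, the value of
$C_i'\cup\{w_\ell,z\}$ is the $\ell$-th binary digit of $z-1$.
\end{itemize}
Thus $|\theta|=O(n\log n)$, and every set fixed by $\theta$ has at least $k-2>2j$
vertices in $H$. Extend $\theta$ to an input $G$ by declaring, for all other
sets $E$,
\[
G(E)=1\iff j\leq|E\cap H|\leq2j .
\]
Every partial assignment below is a restriction of some $G_\pi$. Restrictions of
the same $G_\pi$ never disagree, so we may form their union.

\begin{lemma}\label{lem:tag}
\begin{enumerate}
\item[(a)] For every input $x$ and every set $H'$, at most $h!$ permutations
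$\pi$ satisfy $H_\pi=H'$ and $\dist(x,\theta_\pi)\leq7$.
\item[(b)] If $H_\tau\neq H_\sigma$, then $\dist(G_\sigma,\theta_\tau)\geq7$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) it is enough to show that $\dist(\theta,\theta_\pi)\geq15$ whenever
$\pi\neq\id$ fixes $H$ pointwise. Suppose that, for some $i$, the two tags have no
disagreement on the sets of index $i$. The second rule gives $\pi(w_1)=w_1$. The
third rule then gives $\pi(w_\ell)=w_\ell$ for $\ell=2,\dots,m$ in turn. The
fourth rule gives $\pi(z)=z$ for all remaining $z$, a contradiction. So each of
the $15$ indices contributes a disagreement, and these are distinct.

For (b) we may take $\sigma=\id$. The tag $\theta_\tau$ gives value $1$ to all
$k$-subsets of $H_\tau$. If $|H_\tau\setminus H|\geq15k$, then
$H_\tau\setminus H$ has more than $7$ subsets of size $k$, and $G$ vanishes on all
of them. Otherwise $|H_\tau\cap H|>15k$. Pick $z\in H_\tau\setminus H$, and
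consider the sets $C\cup\{z\}$ with $C\subseteq H_\tau\cap H$ and $|C|=k-1$. There
are at least $15k$ of them, and $G$ gives value $1$ to at most $15$.
\end{proof}

The next lemma handles copies whose special vertices happen to collide.

\begin{lemma}\label{lem:count}
Let $w\in V$, $A\subseteq V\setminus\{w\}$ and $\Pi\subseteq S_n$. Suppose that
some input $x$ has $\dist(x,\theta_\pi)\leq7$ for all $\pi\in\Pi$. Suppose also
that any $\pi,\sigma\in\Pi$ with $H_\pi\neq H_\sigma$ satisfy $w_\pi\in A_\sigma$
or $w_\sigma\in A_\pi$. Then $|\Pi|\leq h!\,(2|A|+1)$.
\end{lemma}
\begin{proof}
Keep one permutation for each set $H_\pi$ that occurs, and let $g$ be their
number. Their vertices $w_\pi$ are distinct, since $w_\pi=w_\sigma$ would exclude
both alternatives. Hence each $A_\sigma$ contains at most $|A|$ of these vertices,
and $\binom g2\leq g|A|$. So $g\leq2|A|+1$, and Lemma~\ref{lem:tag}(a) finishes
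the proof.
\end{proof}

\paragraph{Stamps.} Let $F$ be a $(k-2j)$-set disjoint from $H_\pi\cup L_\pi$. The
\emph{stamp} $\St_\pi(F)$ is the restriction of $G_\pi$ to the $k$-sets
$E\supseteq F$ with $|E\cap H_\pi|\geq j$ or $|E\cap L_\pi|\geq j$. It has size
$O(n^j)$. On such a set $E$, its value is $1$ exactly when $|E\cap H_\pi|\geq j$.

\begin{lemma}\label{lem:stamp}
If $H_\pi\neq H_\sigma$ and both stamps on $F$ are defined, then
$\dist(\St_\pi(F),\St_\sigma(F))\geq15$.
\end{lemma}
\begin{proof}
Take a $j$-set $A\subseteq H_\pi$ that is not contained in $H_\sigma$. For every
$j$-set $B\subseteq L_\sigma\setminus A$, the set $F\cup A\cup B$ has value $1$ in
$\St_\pi(F)$ and value $0$ in $\St_\sigma(F)$. There are at least
$\binom{h-j}{j}\geq15$ choices of $B$.
\end{proof}

\paragraph{Targets and gates.} A \emph{site} is a subset of $V$ of size $k-2j-2$.
For a site $S$ disjoint from $\Lambda_\tau$ and a set $I\subseteq V$, let
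\[
T_\tau(S,I)=\theta_\tau\cup\bigcup_{z\in I\setminus(S\cup\Lambda_\tau)}
\St_\tau(S\cup\{v_\tau,z\}).
\]
Its size is $O(n\log n+|I|n^j)$. We call $T_\tau(S):=T_\tau(S,V)$ the
\emph{target} of $\tau$ at $S$. It has size $O(n^{j+1})$.

Let $u$ be a real parameter with $1\leq u\leq n^{2/3}$, and fix a partition
$\mathcal I$ of $V$ into $\lfloor u\rfloor$ blocks of nearly equal size. For any
$\sigma$, any site $S$ and any integer $0\leq\rho\leq6$, define the \emph{gate}
$Z^\rho_\sigma(S)$ to be the complement of
\begin{equation}\label{eq:gate}
\bigcup_{\tau}\Ball_\rho\bigl(T_\tau(S,I(\tau))\bigr).
\end{equation}
Here $\tau$ ranges over the permutations with $H_\tau\neq H_\sigma$ and
$S\cap\Lambda_\tau=\emptyset$, and $I(\tau)$ is the block of $\sigma(\mathcal I)$
that contains $v_\tau$. Targets and gates are equivariant:
$\pi T_\tau(S)=T_{\pi\tau}(S_\pi)$ and
$\pi Z^\rho_\sigma(S)=Z^\rho_{\pi\sigma}(S_\pi)$.

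\begin{lemma}\label{lem:gate}
The gate $Z=Z^\rho_\sigma(S)$ has the following properties.
\begin{enumerate}
\item[(a)] $G_\sigma\in Z$.
\item[(b)] If $H_\tau\neq H_\sigma$, $S\cap\Lambda_\tau=\emptyset$ and
$\dist(x,T_\tau(S))\leq\rho$, then $x\notin Z$.
\item[(c)] $s_1(Z)=O(u)$ and $s_0(Z)=O(n^{j+1}/u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:tag}(b). Part (b) holds because
$T_\tau(S,I(\tau))$ is a restriction of $T_\tau(S)$.

By Lemma~\ref{lem:basic}, the union~\eqref{eq:gate} has $1$-sensitivity
$O(n\log n+n^{j+1}/u)$. As $n^{j+1}/u\geq n^{4/3}$, this gives the bound on
$s_0(Z)$. For the bound on $s_1(Z)$, it suffices by Lemma~\ref{lem:basic} to show
that every input $x$ touches only $O(u)$ of the balls in~\eqref{eq:gate}.

Fix a block $I$ of $\sigma(\mathcal I)$. Let $\Pi$ consist of those $\tau$ with
$I(\tau)=I$ whose ball is touched by $x$, so that $\dist(x,T_\tau(S,I))\leq7$.
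Suppose that $\pi,\tau\in\Pi$ satisfy $H_\pi\neq H_\tau$,
$v_\pi\notin H_\tau\cup L_\tau$ and $v_\tau\notin H_\pi\cup L_\pi$. If
$v_\pi\neq v_\tau$, let $F=S\cup\{v_\pi,v_\tau\}$. Otherwise let
$F=S\cup\{v_\pi,z\}$ for some $z\in I\setminus(S\cup\Lambda_\pi\cup\Lambda_\tau)$;
such a $z$ exists because $|I|\geq\lfloor n^{1/3}\rfloor$. In both cases
$T_\pi(S,I)$ contains $\St_\pi(F)$ and $T_\tau(S,I)$ contains $\St_\tau(F)$. By
Lemma~\ref{lem:stamp} they are at distance at least $15$, yet both are within $7$
of $x$. So there is no such pair, and Lemma~\ref{lem:count} with $w=v$ and
$A=H\cup L$ gives $|\Pi|=O(1)$. There are at most $u$ blocks.
\end{proof}

Finally, the following lemma turns a set of inputs into a hypergraph property.

\begin{lemma}\label{lem:sym}
Let $o\in V$, and let $W$ be a nonempty set of inputs that all agree with
$\theta$. Suppose that $W$ and $\sigma W$ are at Hamming distance at least $3$
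whenever $o_\sigma=o$ and $H_\sigma\neq H$. Then the indicator $f$ of
$\bigcup_{\pi\in S_n}\pi W$ is a nontrivial $k$-uniform hypergraph property with
\[
s_1(f)\leq s_1(W)\qquad\text{and}\qquad s_0(f)\leq h!\,n\,s_0(W).
\]
\end{lemma}
\begin{proof}
The function $f$ is invariant, accepts $W$, and rejects the all-zero input, which
agrees with no $\theta_\pi$. Suppose that $x$ touches $\pi W$ and $\pi'W$, where
$o_\pi=o_{\pi'}$. Then $W$ and $\pi^{-1}\pi'W$ are within distance $2$, so
$H_\pi=H_{\pi'}$. By Lemma~\ref{lem:tag}(a), $x$ touches $\pi W$ for at most $h!$
permutations with any given value of $o_\pi$. Now apply Lemma~\ref{lem:basic}(b).
\end{proof}

\section{$k$-Uniform Hypergraph Properties for $k\geq9$}\label{sec:main}
We first describe the idea. We define a set $X$ by targets and gates, and then
remove from it a relaxation $R_\sigma$ of every competing copy $\sigma X$. This is
cheap if the relaxations have few conditions and still exclude each other in large
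groups.

Two copies with distinguished vertices $a$ and $b$ share the sites
$K\cup\{a,b\}\cup Y$. Each copy has a gate for every $Y$, but a target for only
about $u$ sets $Y$, which depend on its labelling. Each relaxation scans the sets
$Y$ in a common order and stops at its own first target. It keeps that target and
the gates seen so far. The copy that stops first then has its target on a gate of
the other. A single scan may be long, but for every labelling the average over $b$
is short.

\begin{proof} ({\bf Proof of Theorem~\ref{thm:main}})
If $3$ divides $k$, the statement is the bound $O(n^{\lceil k/3\rceil})$ of
\cite[Theorem~1]{LS}. Otherwise write
\[
k=3j+6+r,\qquad j\geq1,\quad r\in\{1,2\},
\]
and put
\[
u=n^{r/3},\qquad t=\lceil u^{1/(j+1)}\rceil .
\]
We use Section~\ref{sec:tools} with these $j$ and $u$. Note that
$un^{j+2}=n^{k/3}$ and that a site has $r+j+4$ vertices. Choose pairwise disjoint
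subsets $K$, $\{p\}$, $U$ of $V\setminus\Lambda$ with $|K|=r+1$ and $|U|=t$, and
fix a vertex $o\in K$.

\subparagraph{The sets $X_\sigma$.}
Let $\mathcal S_\sigma$ be the family of sites that contain
$K_\sigma\cup\{p_\sigma\}$. Let $\mathcal S^+_\sigma$ consist of those
$S\in\mathcal S_\sigma$ with $S\cap\Lambda_\sigma=\emptyset$ and
$|S\cap U_\sigma|\geq j+1$. A site in $\mathcal S_\sigma$ has $j+2$ free vertices,
so
\[
|\mathcal S_\sigma|=O(n^{j+2}),\qquad
|\mathcal S^+_\sigma|=O(t^{j+1}n)=O(un).
\]
Define
\[
X_\sigma=\bigcap_{S\in\mathcal S^+_\sigma}\Ball_0(T_\sigma(S))\ \cap\
\bigcap_{S\in\mathcal S_\sigma}Z^6_\sigma(S),
\]
and write $X=X_{\id}$. Then $X_\sigma=\sigma X$, all members of $X$ agree with
$\theta$, and $G\in X$ by Lemma~\ref{lem:gate}(a). Lemmas~\ref{lem:basic}
and~\ref{lem:gate}(c) give
\begin{equation}\label{eq:X}
s_1(X)=O(un\cdot n^{j+1}+n^{j+2}\cdot u)=O(un^{j+2}),\qquad
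s_0(X)=O(n^{j+1}/u).
\end{equation}

\subparagraph{The orders.}
Fix a partition of $V$ into blocks of size between $u$ and $3u$, and let $J(a)$
be the block that contains $a$. To each unordered pair $\{a,b\}$ of vertices we
assign a linear order $\prec_{\{a,b\}}$ of all $(j+1)$-subsets of $V$. For a
$t$-set $U'$, let $\xi(a,b,U')$ be the position in this order of the first set
contained in $U'\setminus\{b\}$.

\begin{Claim}\label{cl:order}
The orders can be chosen so that, for all $a\in V$ and all $t$-sets $U'$,
\[
\sum_{b\in J(a)\setminus\{a\}}\xi(a,b,U')=O(n^{j+1}).
\]
\end{Claim}
\noindent\emph{Proof.}
Choose the orders independently and uniformly at random, and let
\[
\mu=\binom n{j+1}\Big/\binom{t-1}{j+1}=O(n^{j+1}/u).
\]
Fix $a$ and $U'$. The variables $\xi_b=\xi(a,b,U')$ are independent, and
$\Pr[\xi_b>\ell]\leq(1-1/\mu)^\ell$ for integers $\ell\geq0$. Hence
$\Pr[\xi_b-1>y]\leq\exp(-y/\mu)$ for real $y\geq0$, and so
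$\mathbb E\exp((\xi_b-1)/(2\mu))\leq2$. With $g=|J(a)|$, Markov's inequality
yields
\[
\Pr\Bigl[\sum_b(\xi_b-1)>4\mu g\Bigr]\leq2^g\exp(-2g)\leq\exp(-u).
\]
There are at most $n^{t+1}$ pairs $(a,U')$. Since $t\leq\sqrt u+1$ and
$u\geq n^{1/3}$, we have $n^{t+1}\exp(-u)<1$. So for some choice of orders every
sum is at most $(4\mu+1)\cdot3u=O(n^{j+1})$.\hfill$\diamond$

\medskip
Fix such orders. Neither the orders nor the blocks $J(a)$ depend on the
permutation $\sigma$ in what follows.

\subparagraph{The relaxations $R_\sigma$.}
Let
\[
P_\sigma=J(p_\sigma)\setminus(\Lambda_\sigma\cup K_\sigma\cup\{p_\sigma\}).
\]
This set is nonempty and has at most $3u$ elements. For $b\in P_\sigma$, let
$Y_{\sigma,b}$ be the first $(j+1)$-subset of $U_\sigma\setminus\{b\}$ in the order
$\prec_{\{p_\sigma,b\}}$, and put
\[
S_{\sigma,b}=K_\sigma\cup\{p_\sigma,b\}\cup Y_{\sigma,b}\in\mathcal S^+_\sigma .
\]
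Let $Q(\sigma)$ be the union of the targets $T_\sigma(S_{\sigma,b})$ over
$b\in P_\sigma$. It contains $\theta_\sigma$ and has size $O(un^{j+1})$.

Let $\mathcal S^-_\sigma\subseteq\mathcal S_\sigma$ consist of the sites
$K_\sigma\cup\{p_\sigma,b\}\cup Y$, where $b\in P_\sigma$ and $Y$ is a $(j+1)$-set
disjoint from $K_\sigma\cup\{p_\sigma,b\}$ with
$Y\preceq_{\{p_\sigma,b\}}Y_{\sigma,b}$. By Claim~\ref{cl:order},
$|\mathcal S^-_\sigma|=O(n^{j+1})$. Define
\[
R_\sigma=\Ball_2(Q(\sigma))\ \cap\ \bigcap_{S\in\mathcal S^-_\sigma}Z^4_\sigma(S).
\]
Lemmas~\ref{lem:basic} and~\ref{lem:gate}(c) give
\begin{equation}\label{eq:R}
s_1(R_\sigma)=O(un^{j+1}),\qquad s_0(R_\sigma)=O(n^{j+1}/u).
\end{equation}

\begin{Claim}\label{cl:contain}
Every input within Hamming distance $2$ of $X_\sigma$ belongs to $R_\sigma$.
\end{Claim}
\noindent\emph{Proof.}
Let $x$ be within distance $2$ of $y\in X_\sigma$. Since $y$ agrees with
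$Q(\sigma)$, we have $x\in\Ball_2(Q(\sigma))$. For $S\in\mathcal S^-_\sigma$, the
input $y$ is at distance more than $6$ from each partial assignment
in~\eqref{eq:gate}. So $x$ is at distance more than $4$ from each of them, that
is, $x\in Z^4_\sigma(S)$.\hfill$\diamond$

\begin{Claim}\label{cl:few}
Fix an $(r+1)$-set $K'$ and a block $J$. Every input touches $R_\sigma$ for only
$O(1)$ permutations $\sigma$ with $K_\sigma=K'$ and $p_\sigma\in J$.
\end{Claim}
\noindent\emph{Proof.}
Let $\Pi$ be the set of such permutations for an input $x$. Each $\sigma\in\Pi$
has $\dist(x,Q(\sigma))\leq3$, and in particular $\dist(x,\theta_\sigma)\leq3$. We
apply Lemma~\ref{lem:count} with $w=p$ and $A=\Lambda$. It is enough to rule out a
pair $\pi,\sigma\in\Pi$ with $H_\pi\neq H_\sigma$, $p_\pi\notin\Lambda_\sigma$ and
$p_\sigma\notin\Lambda_\pi$.

Given such a pair, we choose $b\in P_\pi$ and $b'\in P_\sigma$ with
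$\{p_\pi,b\}=\{p_\sigma,b'\}$.
\begin{itemize}
\item If $p_\pi\neq p_\sigma$, take $b=p_\sigma$ and $b'=p_\pi$. This is allowed
because both vertices lie in $J\setminus K'$.
\item If $p_\pi=p_\sigma$, take any $b=b'\in P_\pi\cap P_\sigma$. This
intersection omits only $O(1)$ vertices of $J$.
\end{itemize}
The sets $Y_{\pi,b}$ and $Y_{\sigma,b'}$ were thus selected with the same order.
By symmetry, assume that $Y_{\pi,b}$ comes no later than $Y_{\sigma,b'}$. Then the
site
\[
S=S_{\pi,b}=K'\cup\{p_\sigma,b'\}\cup Y_{\pi,b}
\]
belongs to $\mathcal S^-_\sigma$.

Take $y\in R_\sigma$ within distance $1$ of $x$. Then $y\in Z^4_\sigma(S)$. On the
other hand, $\dist(y,T_\pi(S))\leq\dist(y,Q(\pi))\leq4$, and so
$y\notin Z^4_\sigma(S)$ by Lemma~\ref{lem:gate}(b). This is a
contradiction.\hfill$\diamond$

\subparagraph{The property.}
Let $R$ be the union of the sets $R_\sigma$ over all $\sigma$ with $o_\sigma=o$
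and $H_\sigma\neq H$, and put
\[
W=X\setminus R .
\]
For each such $\sigma$, Lemma~\ref{lem:tag}(b) gives $\dist(G,Q(\sigma))\geq7$.
Hence $G\in W$. Also $\sigma W\subseteq X_\sigma$ and $W\cap R_\sigma=\emptyset$,
so by Claim~\ref{cl:contain} the sets $W$ and $\sigma W$ are at distance at least
$3$. Thus Lemma~\ref{lem:sym} applies to $W$ and yields a nontrivial property $f$.

The permutations that occur in $R$ have $o\in K_\sigma$. There are therefore at
most $n^r\cdot n/u$ possible pairs $(K_\sigma,J(p_\sigma))$. By
Claim~\ref{cl:few}, Lemma~\ref{lem:basic}(b) and~\eqref{eq:R},
\[
s_0(R)=O\Bigl(\frac{n^{r+1}}u\cdot\frac{n^{j+1}}u\Bigr)=O(un^{j+2}),\qquad
s_1(R)=O(un^{j+1}),
\]
where we used $n^r=u^3$. Combining this with~\eqref{eq:X} and
Lemma~\ref{lem:basic}(a), we obtain
\begin{align*}
s_1(f)&\leq s_1(W)\leq s_1(X)+s_0(R)=O(un^{j+2}),\\
s_0(f)&\leq h!\,n\,s_0(W)\leq h!\,n\max\{s_0(X),s_1(R)\}=O(un^{j+2}).
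\end{align*}
Since $un^{j+2}=n^{k/3}$, the theorem follows.
\end{proof}

\section{$k$-Uniform Hypergraph Properties for $k=5,7,8$}\label{sec:small}
The construction above needs $j\geq1$, and hence $k\geq10$. For smaller $k$ we
replace the relaxations by a pigeonhole argument, at some cost in the exponent.

\begin{proof} ({\bf Proof of Theorem~\ref{thm:small}})
We use Section~\ref{sec:tools} with $j=1$.

\subparagraph{Case $k=7,8$.}
Let
\[
d=k-5,\qquad t=\lceil n^{(d-1)/(3d-1)}\rceil,\qquad u=n/t^d .
\]
For $k=7$ we have $t=\Theta(n^{1/5})$ and $u=\Theta(n^{3/5})$. For $k=8$ both are
$\Theta(n^{1/4})$. So $1\leq u\leq n^{2/3}$. A site has $d+1$ vertices.

Choose disjoint subsets $\{o\}$ and $U$ of $V\setminus\Lambda$ with $|U|=dt$, and
split $V$ into $t$ parts of nearly equal size. Let $W$ be the set of inputs that
\begin{itemize}
\item agree with $T_{\id}(\{o\}\cup Y)$ for every $d$-set $Y\subseteq U$, and
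\item lie in $Z^2_{\id}(\{o\}\cup Y)$ for every $d$-set $Y\not\ni o$ contained in
a single part.
\end{itemize}
Then $G\in W$. By Lemmas~\ref{lem:basic} and~\ref{lem:gate}(c),
\[
s_1(W)=O\bigl(t^dn^2+t(n/t)^du\bigr)=O(t^dn^2),\qquad
s_0(W)=O(n^2/u)=O(t^dn),
\]
where the first estimate uses $t^{3d-1}\geq n^{d-1}$.

Suppose that $o_\sigma=o$ and $H_\sigma\neq H$. Some part contains a $d$-subset
$Y$ of $U_\sigma$. The site $S=\{o\}\cup Y$ is disjoint from $\Lambda_\sigma$, and
every member of $\sigma W$ agrees with $T_\sigma(S)$. By Lemma~\ref{lem:gate}(b),
no input within distance $2$ of $\sigma W$ lies in $Z^2_{\id}(S)$, and so none
lies in $W$. Lemma~\ref{lem:sym} now gives a nontrivial property with sensitivity
$O(t^dn^2)$. This is $O(n^{12/5})$ for $k=7$ and $O(n^{11/4})$ for $k=8$.

\subparagraph{Case $k=5$.}
Here one minterm suffices. As in the construction of~\cite{LS} for
$k\equiv1\pmod3$, we repeat a pattern over a set $D$ of vertices. Let
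$t=\lceil n^{1/3}\rceil$. Choose pairwise disjoint subsets $\{o\}$, $D$, $U$ of
$V\setminus H$ with $|D|=\lceil n^{1/6}\rceil$ and $|U|=t+h+3$, and split $V$ into
$t$ parts of nearly equal size. Let $q$ be the union of $\theta$ and the
restriction of $G$ to the $5$-sets $\{o,y,z\}\cup Y$, with $y\in D$ and $|Y|=2$,
of the following two kinds.
\begin{enumerate}
\item[(i)] $Y\subseteq U$, and $z$ is arbitrary.
\item[(ii)] $Y$ lies in a single part and avoids $H$, and $z\in H$.
\end{enumerate}
Each of these sets has value $1$ if $z\in H$, and value $0$ otherwise. Let
$f(x)=1$ if and only if $x$ agrees with some $q_\pi$. This property accepts $G$
and rejects the all-zero input, and
\[
s_1(f)\leq|q|=O\bigl(n\log n+|D|(t^2n+n^2/t)\bigr)=O(n^{11/6}).
\]

Suppose that $o_\sigma=o$, $H_\sigma\neq H$ and $y\in D\cap D_\sigma$. Pick
$z\in H\setminus H_\sigma$. Since $|U_\sigma\setminus H|\geq t+3$, at least three
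pairs $Y\subseteq U_\sigma\setminus H$ lie within single parts. For each of them,
$\{o,y,z\}\cup Y$ is of kind (ii) for $q$, with value $1$, and of kind (i) for
$q_\sigma$, with value $0$. Hence $\dist(q,q_\sigma)\geq3$.

Now fix an input $x$, and let $\Pi=\{\pi:\dist(x,q_\pi)\leq1\}$. Fix also two
vertices $o'$ and $y'$. By the previous paragraph, all $\pi\in\Pi$ with $o_\pi=o'$
and $y'\in D_\pi$ have the same set $H_\pi$. By Lemma~\ref{lem:tag}(a) there are
at most $h!$ of them. Summing over $o'$ and $y'$ gives $|\Pi||D|\leq h!\,n^2$.
Therefore $s_0(f)=O(n^{11/6})$ by Lemma~\ref{lem:basic}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that $k$-uniform hypergraph properties reach sensitivity
$O(N^{1/3})$ for every $k\geq9$. Up to a constant factor, this matches the least
sensitivity known for any transitive function. Together with~\cite{LS}, it proves
the upper bound conjecture of Li and Sun except for four values of $k$, which we
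have not settled.

\begin{Question}
Is sensitivity $O(n^{k/3})$ attainable for $k=4,5,7,8$? For $k=4$, is any exponent
below $3/2$ attainable?
\end{Question}

Our sites contain the distinguished vertices of two copies in interchangeable
positions. The argument therefore does not carry over to the $k$-partite
properties that are also studied in~\cite{LS}.

\begin{Question}
Are there nontrivial $k$-partite $k$-uniform hypergraph properties with
sensitivity $O(n^{k/3})$ when $3\nmid k$?
\end{Question}

We prove no new lower bound. Li and Sun also conjectured that
$s(f)=\Omega(n^{k/3})$ for every nontrivial $k$-uniform hypergraph property $f$.
That conjecture remains open, and if it holds then Theorem~\ref{thm:main} is
optimal for every $k\geq9$.

\end{document}
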